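\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dy}{\triangle_{y}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Decay for the Muskat Equation without Smallness]{Large Time Decay for the Muskat Equation without Smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stable Muskat equation with equal viscosities for a graph over $\R^d$, $d\ge1$, with initial data $f_0\in H^l(\R^d)$, $l>1+d/2$, of arbitrary size. We show that a solution which outlives a dimensional multiple of $\osc f_0$ is global. We then show that every global solution satisfies
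$$
\|f\|_s(t)\eqdef\int_{\R^d}|\xi|^s|\hat f(\xi,t)|\,d\xi=O(t^{-s+\nu}),\qquad -d-1\le\nu<s,
$$
exactly when the linear solution with the same data does. Patel and Strain proved this rate for $d\le2$, $\nu\ge-d$ and $0\le s<l-1$ under a size restriction on $\|f_0\|_1$. We need no size restriction and no quantitative bound on the slope. The endpoint $\nu=-d-1$ is optimal: the difference between the nonlinear and linear solutions is asymptotic to a first derivative of the Poisson kernel, whose coefficient need not vanish.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Two immiscible incompressible fluids of equal viscosity, moving under gravity through a porous medium that fills $\R^{d+1}$, are modeled by
$$
\rho_t+\nabla\cdot(u\rho)=0,\qquad u+\nabla \mathsf{p}=-\rho e_{d+1},\qquad \nabla\cdot u=0 .
$$
Here $u$ is the velocity and $\mathsf p$ the pressure. In the Muskat problem the density $\rho$ equals a constant $\rho^1$ above a graph $x_{d+1}=f(x,t)$, $x\in\R^d$, and a constant $\rho^2$ below it. The 2D and 3D problems correspond to $d=1$ and $d=2$. We work in the stable regime with the normalization $\rho^2-\rho^1=2$. The system then reduces to the contour equation \cite{CG07,Mat,MP}
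\begin{equation}\label{contour}
f_t(x)=c_d\,PV\!\int_{\R^d}\frac{y\cdot(\nabla f(x)-\nabla f(x-y))}{[\,|y|^2+(f(x)-f(x-y))^2]^{\frac{d+1}2}}\,dy,
\qquad c_d=\frac{\Gamma(\frac{d+1}2)}{\pi^{\frac{d+1}2}},
\end{equation}
with $f(x,0)=f_0(x)$. It is invariant under the scaling $f\mapsto\lambda^{-1}f(\lambda x,\lambda t)$.

Two other forms of \eqref{contour} will be needed. Put
$$
\Dy f(x)=\frac{f(x)-f(x-y)}{|y|},\qquad E_yf(x)=\frac y{|y|}\cdot\nabla f(x)-\Dy f(x),
$$
and
$$
G(w)=c_d\int_0^w\frac{dv}{(1+v^2)^{\frac{d+1}2}},\qquad R(w)=G(w)-c_dw .
$$
The right side of \eqref{contour} is $PV\!\int y\cdot\nabla_xG(\Dy f)\,|y|^{-d}dy$. Its linear part is $-\Lambda f$, where $\Lambda=(-\Delta)^{1/2}$. This gives the divergence form
\begin{equation}\label{divform}
f_t=\cM(f)\eqdef-\Lambda f+\nabla\cdot Q(f),\qquad Q(f)=\int_{\R^d}y\,R(\Dy f)\,\frac{dy}{|y|^d}.
\end{equation}
Next, direct differentiation gives
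\begin{equation}\label{Xid}
X\Dy f=E_yf,\qquad\text{where}\quad X\eqdef y\cdot(\nabla_x+\nabla_y).
\end{equation}
In polar coordinates $PV\!\int y\cdot\nabla_yG(\Dy f)|y|^{-d}dy=-\int_{S^{d-1}}G(\theta\cdot\nabla f)\,d\theta$, which vanishes because $G$ is odd. Hence $f_t=PV\!\int G'(\Dy f)E_yf\,|y|^{-d}dy$. With $h=-y$ this is the nondivergence form
\begin{equation}\label{nondiv}
\begin{gathered}
f_t(x)=c_d\,PV\!\int_{\R^d}\cK\big(h,f(x+h)-f(x),\nabla f(x)\big)\,dh,\\
\cK(h,a,p)=\frac{a-p\cdot h}{(|h|^2+a^2)^{\frac{d+1}2}} .
\end{gathered}
\end{equation}
We use \eqref{nondiv} to control the slope and \eqref{divform} for all the integral estimates.

\section{Main Results}

After fixing notation, we state the results, compare them with earlier work, and describe the proof.

\subsection{Notation}
Let $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\cC_j=\{2^{j-1}\le|\xi|<2^j\}$. For $s\in\R$ we use the norms
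$$
\|f\|_s\eqdef\int_{\R^d}|\xi|^s|\hat f(\xi)|\,d\xi,\qquad
\|f\|_{s,\infty}\eqdef\sup_{j\in\mathbb Z}\int_{\cC_j}|\xi|^s|\hat f(\xi)|\,d\xi .
$$
Up to the normalization of the Fourier transform these are the norms of \cite{CCGS,PS}. We write $\|f\|_{\dot H^\sigma}=\|\Lambda^\sigma f\|_{L^2}$ and $H^\infty=\bigcap_kH^k$. The Poisson kernel $P_t$ is defined by $\widehat{P_t}(\xi)=e^{-t|\xi|}$, so $P_t*f_0$ solves the linear equation $f_t=-\Lambda f$. Throughout,
$$
M\eqdef\osc f_0=\sup f_0-\inf f_0,\qquad N\eqdef\|f_0\|_{L^2},
$$
and we exclude the trivial case $M=0$.

Unless we say otherwise, the constant in $\lesssim$ depends only on $d$ and on the exponents involved, and not on the solution. Constants $A$, $A_k$, $A_s$ measure waiting times. They depend only on $d$ and on their subscript, and may be enlarged from one occurrence to the next.

\subsection{Main theorem}
We take the local theory from Nguyen and Pausader. For equal viscosities their Rayleigh--Taylor condition holds automatically.

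\begin{thm}[{\cite[Theorem 2.4, Remark 2.5 and Section 2.3]{NP}}]\label{local}
Let $d\ge1$, $l>1+d/2$ and $f_0\in H^l(\R^d)$. There is a time $T>0$, depending only on $d$, $l$ and an upper bound for $\|f_0\|_{H^l}$, and a solution
$f\in L^\infty([0,T];H^l)\cap L^2([0,T];H^{l+1/2})$
of the Muskat problem. It is unique in $L^\infty([0,T];H^l)$. Moreover, for $g\in H^{l+1/2}$,
\begin{equation}\label{Mbound}
\|\cM(g)\|_{H^{l-1/2}}\le C(\|g\|_{H^l})\,\|g\|_{H^{l+1/2}} .
\end{equation}
\end{thm}

The bound \eqref{Mbound} is contained in the paralinearization formula of \cite{NP}. It gives $f_t\in L^2([0,T];H^{l-1/2})$, and therefore $f\in C([0,T];H^l)$. From now on, \emph{the solution} with data $f_0\in H^l$ is the maximal one, $f\in C([0,T^*);H^l)$. If $T^*<\infty$, then $\|f\|_{H^l}(t)\to\infty$ as $t\to T^*$.

Patel and Strain \cite{PS} considered $d\in\{1,2\}$, $l\ge1+d$, and the global solutions of \cite{CCGS,CCGRS}. For these, $\|f_0\|_1$ lies below a constant close to $1/3$ when $d=1$ and close to $1/5$ when $d=2$. They proved that $\|f\|_s(t)\le C(1+t)^{-s+\nu}$ for $0\le s<l-1$ and $-d\le\nu<s$, provided that $\|f_0\|_\nu$ is finite ($\|f_0\|_{-d,\infty}$ when $\nu=-d$). Our main theorem removes the size restriction and determines the full range of exponents.

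\begin{thm}\label{mainthm}
Let $d\ge1$ and $l>1+d/2$, and let $f$ be the solution with data $f_0\in H^l(\R^d)$. There is a constant $A=A(d)$ such that either $T^*\le AM$ or $T^*=\infty$. In the second case the following hold for all $-d-1\le\nu<s$.
\begin{enumerate}[(i)]
\item For $t\ge A_sM$,
\begin{equation}\label{main1}
\|f\|_s(t)\lesssim\|f_0\|_{\nu,\infty}\,t^{-s+\nu}+N^2\,t^{-s-d-1}.
\end{equation}
\item If $\|f_0\|_{\nu,\infty}<\infty$, then for every $t_0>0$
\begin{equation}\label{main2}
\sup_{t\ge t_0}\,(1+t)^{s-\nu}\|f\|_s(t)<\infty .
\end{equation}
One may take $t_0=0$ if $s<l-d/2$. Also, $\sup_{t\ge0}\|f\|_s(t)<\infty$ whenever $-d-1<s<l-d/2$ and $\|f_0\|_s<\infty$.
\item Conversely, if $\nu\le-d/2$ and \eqref{main2} holds for one $s>\nu$ and one $t_0$, then $\|f_0\|_{\nu,\infty}<\infty$.
\end{enumerate}
The range of $\nu$ is optimal. There is a real function $\phi$ with $\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$ such that, for all small $\eps>0$, the solution with $f_0=\eps\phi$ is global and \eqref{main2} fails for every $\nu<-d-1$, $s>\nu$ and $t_0$.
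\end{thm}

By the Cauchy--Schwarz inequality $\|f_0\|_{-d/2,\infty}\lesssim N$. Thus for $\nu\ge-d/2$ the rate \eqref{main2} holds for every global solution, which explains the restriction in (iii). The first alternative in the theorem cannot be dropped, since for $d=1$ smooth graphs can turn over in finite time \cite{CCFGL}. As $T^*/M$ is scale invariant, the bound $T^*\le AM$ is then sharp up to the value of $A$.

Theorem \ref{mainthm} rests on two more precise results. The first says that the solution enters the small slope regime after a waiting time determined by its amplitude alone.

\begin{thm}\label{eventual}
Let $f$ be as in Theorem \ref{mainthm}. If $T^*>AM$, then $T^*=\infty$ and
\begin{align}
\|\nabla f\|_{L^\infty}(t)&\le AM/t &&\text{for } t\ge AM,\label{slope}\\
\|f\|_{\dot H^\sigma}(t)&\lesssim Nt^{-\sigma}&&\text{for } \sigma\ge0,\ t\ge A_\sigma M.\label{sobdecay}
\end{align}
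\end{thm}

The second compares $f$ with the linear solution.

\begin{thm}\label{profile}
Let $f$ be as in Theorem \ref{mainthm}, with $T^*=\infty$. Then
$$
f(t)=P_t*f_0+\nabla\cdot W(t)
$$
for a vector field $W$ which satisfies, for every integer $k\ge0$,
\begin{equation}\label{Wbound}
\|\nabla^kW(t)\|_{L^1}\lesssim N^2t^{-k}\qquad\text{for } t\ge A_kM .
\end{equation}
The vector $b\eqdef\int_0^\infty\big(\int_{\R^d}Q(f)\,dx\big)dt$ is well defined, $|b|\lesssim N^2$, and
\begin{equation}\label{Wlimit}
\lim_{t\to\infty}t^k\|\nabla^k(W(t)-bP_t)\|_{L^1}=0 .
\end{equation}
\end{thm}

We now compare with what was known. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS} enlarged the admissible size to $\|f_0\|_1<0.362\ldots$ for $d\le 2$, and proved decay of analytic norms for such data in $L^2$. They also allow a viscosity jump, with a smaller constant. Since \eqref{main1} gives $\|f\|_1(t)\to0$, their analyticity theorem applies to every global solution from some time on. Decay of the curvature is known under size conditions on the slope \cite{CGSV,Cam19,Cam20a}. Decay for related models, again under size conditions, is proved in \cite{PSh,Wang}. Global solutions with large slope are constructed in \cite{CL,GL,XCCHN}, and our results apply to them as soon as they lie in $C([t_0,\infty);H^l)$. For large data of one sign, C\'ordoba and Gancedo \cite{CG09} obtained the rate $t^{-d}$ for $\|f\|_{L^\infty}$.

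The work closest to Theorem \ref{eventual} is that of Cameron \cite{Cam20b}. He showed that a periodic solution of the 3D problem with values in $[0,1]$, whose slope stays below $L\ge 2$ up to a time of order $L^5\ln L$, has small slope at that time and is global. Because this time grows with $L$, the result does not cover a global solution whose slope is not known to be bounded. Our waiting time does not depend on the slope. We prove \eqref{slope} for all bounded smooth solutions, periodic or not (Proposition \ref{slopeprop}).

Theorem \ref{profile} is an analogue of results of Wiegner \cite{Wie} and of Fujigaki and Miyakawa \cite{FM} for the Navier--Stokes equations. It also identifies the limiting shape of the interface. For the critical Burgers and quasi-geostrophic equations, convergence to the Poisson kernel for large data is due to Iwabuchi \cite{Iwa}.

\begin{cor}\label{Lpcor}
Let $f$ be as in Theorem \ref{mainthm}, with $T^*=\infty$. Let $1\le p\le\infty$ and let $k\ge0$ be an integer. Then
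\begin{equation}\label{Lp}
\|\nabla^k(f(t)-P_t*f_0)\|_{L^p}\lesssim N^2t^{-k-1-d(1-1/p)}\qquad\text{for }t\ge A_kM .
\end{equation}
If in addition $f_0\in L^1$ and $m_0=\int f_0\,dx$, then as $t\to\infty$
\begin{gather*}
t^{k+d(1-1/p)}\|\nabla^k(f(t)-m_0P_t)\|_{L^p}\to0,\\
t^{s+d}\|f\|_s(t)\to|m_0|\,|S^{d-1}|\,\Gamma(s+d)\qquad\text{for } s>-d .
\end{gather*}
\end{cor}

We do not treat different viscosities, or interfaces which are not graphs.

\subsection{Strategy of proof}
We first propagate a time dependent modulus of continuity which is positive at the origin, and whose value there shrinks to zero in finite time. This method is due to Kiselev \cite{Kis}, building on \cite{KNV}, and Cameron \cite{Cam20b} adapted it to \eqref{nondiv}. The difficulty is that $\cK$ is not monotone in $a$ when $|a|/|h|$ is large. In \cite{Cam20b} this is handled with the Lipschitz bound. We split the integral instead. For large $|h|$, the modulus itself keeps $|a|/|h|$ small. For small $|h|$, we use only that $f$ is touched on one side by a smooth function, which bounds $\cK$ on the side we need, however steep $f$ may be. In using ellipticity only near flat configurations, the argument resembles Savin's theory of small perturbation solutions \cite{Sav}.

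Once the slope is small, an energy estimate whose only smallness requirement is on $\|\nabla f\|_{L^\infty}$ gives \eqref{sobdecay}. Estimates of a similar kind were proved by Chen, Nguyen and Xu \cite{CNX}, whose notation $E_y$ we use.

It remains to control the low frequencies created before the waiting time, when the slope may be very large. During that period the $L^2$ dissipation $D(f)$ is degenerate, and it does not directly bound $\|Q(f)\|_{L^1}$. By comparing the increments $y$ and $2y$ we obtain a decomposition $Q=Q_1+\nabla\cdot Q_2$ with $\|Q_1\|_{L^1}\lesssim D(f)$ and $\|Q_2\|_{L^1}\lesssim MD(f)$. Duhamel's formula then gives Theorem \ref{profile}. Optimality follows from computing $b$ to third order for small data.

\subsection{Outline of the rest of the article}
Section \ref{sec.embed} collects the inequalities for difference quotients. Section \ref{sec.slope} proves the slope estimate, and Section \ref{sec.sob} proves Theorem \ref{eventual}. Section \ref{sec.decay} contains the proofs of Theorem \ref{profile}, Corollary \ref{Lpcor} and Theorem \ref{mainthm}.

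\section{Embeddings for $\Dy$ and $E_y$}\label{sec.embed}

On $\R^d_x\times\R^d_y$ we use the measure $d\mu=|y|^{-d}dx\,dy$. The singular integral formula for $\Lambda$ gives
\begin{equation}\label{half}
\iint|y|(\Dy g)^2d\mu=\frac2{c_d}\|g\|_{\dot H^{1/2}}^2 .
\end{equation}
The function $G$ and all its derivatives are bounded, and
\begin{equation}\label{Rbounds}
\begin{gathered}
|R(w)|\lesssim|w|\min(1,w^2),\qquad|R'(w)|\lesssim\min(1,w^2),\\
|R''(w)|\lesssim\min(1,|w|),\qquad |R^{(m)}(w)|\lesssim1\quad(m\ge3).
\end{gathered}
\end{equation}
From \eqref{half} and \eqref{Rbounds} we get
\begin{align}
\|Q(f)\|_{L^1}&\lesssim\|\nabla f\|_{L^\infty}\|f\|_{\dot H^{1/2}}^2,\label{QL1}\\
\|Q(f)-Q(g)\|_{L^1}&\lesssim(\|f\|_{\dot H^{1/2}}+\|g\|_{\dot H^{1/2}})\|f-g\|_{\dot H^{1/2}}.\label{Qcont}
\end{align}
Let $\Pi_j$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley projections, and write $\|f\|_{\dot B^\sigma_{p,p}}^p=\sum_j2^{j\sigma p}\|\Pi_jf\|_{L^p}^p$.

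\begin{lemma}\label{besov}
Let $f\in H^\infty$, $2\le p<\infty$, $0<\gamma<1$, $\sigma>0$, and let $\beta$ be a multi-index. Then
\begin{align}
\big\||y|^{\gamma}\Dy\partial^\beta f\big\|_{L^p(\mu)}&\lesssim\|f\|_{\dot B^{1+|\beta|-\gamma}_{p,p}},\label{b1}\\
\big\||y|^{-\gamma}E_y\partial^\beta f\big\|_{L^p(\mu)}&\lesssim\|f\|_{\dot B^{1+|\beta|+\gamma}_{p,p}},\label{b2}
\end{align}
and
\begin{equation}\label{b3}
\begin{split}
\|f\|_{\dot B^{1+\sigma}_{p,p}}^p&\le\sum_j\big(2^j\|\Pi_jf\|_{L^\infty}\big)^{p-2}\,2^{j(2+p\sigma)}\|\Pi_jf\|_{L^2}^2\\
&\lesssim\|\nabla f\|_{L^\infty}^{p-2}\|f\|_{\dot H^{1+p\sigma/2}}^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The characterization of Besov spaces by differences \cite[Theorem 2.36]{BCD} gives
$$
\big\||y|^{-\gamma}(v(x)-v(x-y))\big\|_{L^p(\mu)}\lesssim\|v\|_{\dot B^\gamma_{p,p}}.
$$
Taking $v=\partial^\beta f$ and $1-\gamma$ in place of $\gamma$ proves \eqref{b1}. For \eqref{b2}, write
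$$
E_yv(x)=\frac y{|y|}\cdot\int_0^1\big(\nabla v(x)-\nabla v(x-\theta y)\big)\,d\theta ,
$$
and use Minkowski's inequality and the invariance of $\mu$ under $y\mapsto\theta y$. Finally, \eqref{b3} follows from $\|v\|_{L^p}^p\le\|v\|_{L^\infty}^{p-2}\|v\|_{L^2}^2$ and $2^j\|\Pi_jf\|_{L^\infty}\lesssim\|\nabla f\|_{L^\infty}$.
\end{proof}

\section{Decay of the Slope}\label{sec.slope}

No decay at spatial infinity is assumed in this section. A \emph{bounded smooth solution} on $[0,T)$ is a function $f\in C([0,T);L^\infty(\R^d))$ which solves \eqref{nondiv} for $t>0$, and for which $f$, $\nabla f$, $\nabla^2f$ and $f_t$ are bounded and uniformly continuous on each strip $\R^d\times[t_1,t_2]$, $0<t_1<t_2<T$. The size of these derivatives will not enter the estimates.

\begin{prop}\label{slopeprop}
There is $A=A(d)$ such that every bounded smooth solution on $[0,T)$ satisfies $\|\nabla f\|_{L^\infty}(t)\le AM/t$ for $AM\le t<T$.
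\end{prop}

\subsection{The Maximum Principle}
We produce contact points by passing to limits of translates. Given $x_n\in\R^d$, a subsequence of $f(\cdot+x_n,\cdot)$ converges locally uniformly on $\R^d\times(0,T)$, together with the derivatives listed above. The limit again solves \eqref{nondiv}. Indeed, adding the odd function $\mathbf 1_{|h|>1}|h|^{-d-1}\,h\cdot\nabla f(x)$ to the integrand does not change the principal value. It makes the integrand $O(\min(|h|^{1-d},|h|^{-d-1}))$ uniformly on each strip, so dominated convergence applies.

The next lemma is the maximum principle of \cite{CG09} in this class.

\begin{lemma}\label{maxprinciple}
A bounded smooth solution satisfies $\inf f_0\le f\le\sup f_0$. In particular $\osc f(t)\le M$.
\end{lemma}

\begin{proof}
Suppose that for some $\eps>0$ and $t_2<T$ the supremum of $f-\eps t$ on $\R^d\times[0,t_2]$ exceeds $\sup f_0$. The times in a maximizing sequence stay away from $0$. After passing to a limit of translates, the supremum is attained at some $(x_0,t_0)$ with $t_0>0$. There $f_t\ge\eps$ and $\nabla f=0$, while the integrand in \eqref{nondiv} is nonpositive. This is impossible. The lower bound follows because $-f$ is also a solution.
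\end{proof}

\subsection{The Flattening Lemma}

\begin{lemma}\label{flatten}
There are $\kappa_0\in(0,1)$ and $T_1>0$, depending only on $d$, with the following property. If $f$ is a bounded smooth solution on $[0,T)$ with $T>T_1$, and $\osc f_0\le\kappa$ for some $0<\kappa\le\kappa_0$, then $\|\nabla f\|_{L^\infty}(T_1)\le\kappa$.
\end{lemma}

\begin{proof}
We have
$$
\partial_a\cK(h,a,p)=\frac{|h|^2-da^2+(d+1)a\,p\cdot h}{(|h|^2+a^2)^{\frac{d+3}2}} .
$$
So there is $\eta=\eta(d)\in(0,1)$ such that
\begin{equation}\label{elliptic}
\partial_a\cK(h,a,p)\ge\tfrac12|h|^{-d-1}\qquad\text{if }|a|\le\eta|h|\text{ and }|p|\le\eta .
\end{equation}
We assume $\kappa\le\eta/4$. The constants $\kappa_0$ and $T_1$ are fixed at the end of the proof.

\smallskip
\emph{Step 1: the modulus.} Let $\Omega(r)=r/(1+\sqrt r)$. This function is concave on $[0,\infty)$, with $0<\Omega'\le1$ and $\Omega(3)>1$. For $0\le r\le3$,
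\begin{equation}\label{subadd}
2\Omega(r)-\Omega(2r)=\frac{2(\sqrt2-1)\,r^{3/2}}{(1+\sqrt r)(1+\sqrt{2r})}\ge\frac{r^{3/2}}{12}.
\end{equation}
For $0\le t\le T_1$ and $z\in\R^d$ set
$$
J(t)=(1-t/T_1)^{3/2},\quad\langle z\rangle=(|z|^2+J(t)^2)^{1/2},\quad
\omega(z,t)=\kappa\big(J(t)+\Omega(\langle z\rangle)\big).
$$
For $t<T_1$ we have
\begin{equation}\label{omegat}
\partial_t\omega\ge2\kappa J'=-3\kappa J^{1/3}/T_1 .
\end{equation}
We claim that for $0\le t\le T_1$
\begin{equation}\label{modulus}
f(x,t)-f(x',t)\le\omega(x-x',t)\qquad\text{for all }x,x'\in\R^d .
\end{equation}
Since $\omega(z,T_1)\le\kappa|z|$, the claim implies the lemma.

\smallskip
\emph{Step 2: a contact point.} By Lemma \ref{maxprinciple} the left side of \eqref{modulus} is at most $\kappa$. Hence \eqref{modulus} holds for small $t$, when $J+\Omega(J)\ge1$. It also holds whenever $\langle x-x'\rangle\ge3$. Let $[0,t_0]$ be the largest subinterval of $[0,T_1]$ starting at $0$ on which it holds, and suppose that $t_0<T_1$. Then \eqref{modulus} fails at points $(x_n,x_n',t_n)$ with $t_n\downarrow t_0$ and $\langle x_n-x_n'\rangle\le3$.

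Replace $f$ by a limit of its translates by $x_n'$. We obtain a solution which satisfies \eqref{modulus} for $0<t\le t_0$, with equality at time $t_0$ for some pair $x,x'$. At that time
\begin{equation}\label{contact}
f_t(x)-f_t(x')\ge\partial_t\omega(x-x').
\end{equation}
From now on $t=t_0$ is omitted from the notation. Put $z=x-x'$ and $r=\langle z\rangle$, so that $0<J\le r\le3$ and $|z|\le r$. Also put
$$
a(h)=f(x+h)-f(x),\quad \tilde a(h)=f(x'+h)-f(x'),\quad p=\kappa\,\Omega'(r)\frac zr .
$$
The concavity of $\Omega$ and the inequality $\langle z+h\rangle-r\le(\langle z+h\rangle^2-r^2)/(2r)$ give
$$
\omega(z+h)-\omega(z)\le p\cdot h+\frac{\kappa|h|^2}{2r}.
$$
Applying \eqref{modulus} to the pairs $(x+h,x')$ and $(x,x'+h)$, we find
\begin{equation}\label{touch}
a(h)\le p\cdot h+\frac{\kappa|h|^2}{2r},\qquad\tilde a(h)\ge p\cdot h-\frac{\kappa|h|^2}{2r}.
\end{equation}
In particular $\nabla f(x)=\nabla f(x')=p$, and $|p|\le\kappa$. Therefore
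\begin{equation}\label{difference}
f_t(x)-f_t(x')=c_d\,PV\!\int_{\R^d}\big[\cK(h,a(h),p)-\cK(h,\tilde a(h),p)\big]\,dh .
\end{equation}
We split this integral at $|h|=h_0\eqdef4\kappa J/\eta$. Note that $h_0\le J\le r$.

\smallskip
\emph{Step 3: small increments.} The denominator of $\cK$ is at least $|h|^{d+1}$. So \eqref{touch} gives
$$
\cK(h,a(h),p)\le\frac{\kappa}{2r}|h|^{1-d},\qquad\cK(h,\tilde a(h),p)\ge-\frac\kappa{2r}|h|^{1-d},
$$
whatever the size of $|a(h)|$ and $|\tilde a(h)|$. The region $|h|<h_0$ thus contributes at most $C_*\kappa^2J/r$ to \eqref{difference}, with $C_*=C_*(d)$.

\smallskip
\emph{Step 4: large increments.} For $|h|\ge h_0$, \eqref{modulus} gives
$$
|a(h)|,\ |\tilde a(h)|\le\omega(h)\le\kappa(2J+|h|)\le\eta|h| .
$$
It also shows that, for every $h$,
$$
\psi(h)\eqdef\tilde a(h)-a(h)=\omega(z)-\big(f(x+h)-f(x'+h)\big)\ge0 .
$$
By \eqref{elliptic}, the integrand in \eqref{difference} is at most $-\frac12\psi(h)|h|^{-d-1}$ for $|h|\ge h_0$. Since $x'+z=x$, two terms cancel in the following sum:
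$$
\psi(h)+\psi(h+z)=2\omega(z)-\big(f(x+z+h)-f(x'+h)\big)\ge2\omega(z)-\omega(2z).
$$
By $\langle2z\rangle\le2r$ and \eqref{subadd}, the right side is at least $\kappa(J+r^{3/2}/12)$. If $2r\le|h|\le3r$, then $|h|$ and $|h+z|$ both lie in $[r,4r]$. Hence
\begin{align*}
\int_{|h|\ge h_0}\frac{\psi(h)}{|h|^{d+1}}\,dh
&\ge\frac1{2(4r)^{d+1}}\int_{2r\le|h|\le3r}\big(\psi(h)+\psi(h+z)\big)\,dh\\
&\gtrsim\kappa\Big(\frac Jr+r^{1/2}\Big).
\end{align*}
So the region $|h|\ge h_0$ contributes at most $-c_*\kappa(J/r+r^{1/2})$ to \eqref{difference}, with $c_*=c_*(d)>0$.

\smallskip
\emph{Step 5: conclusion.} The constants $C_*$ and $c_*$ do not depend on $\kappa$ or $T_1$. Choose $\kappa_0=\min(\eta/4,\,c_*/(2C_*))$ and $T_1=12/c_*$. Since $J/r+r^{1/2}\ge J^{1/3}$, Steps 3 and 4 give
$$
f_t(x)-f_t(x')\le-\frac{c_*}2\kappa J^{1/3}.
$$
On the other hand, \eqref{omegat} and \eqref{contact} bound the left side below by $-\frac{c_*}4\kappa J^{1/3}$. As $J>0$, this is a contradiction.
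\end{proof}

\begin{proof}[Proof of Proposition \ref{slopeprop}]
Let $A=T_1/\kappa_0$, $AM\le t<T$ and $\lambda=t/T_1$. The solution $\lambda^{-1}f(\lambda\,\cdot,\lambda\,\cdot)$ has initial oscillation $\kappa=T_1M/t\le\kappa_0$. Lemma \ref{flatten} gives $\|\nabla f\|_{L^\infty}(t)\le T_1M/t\le AM/t$.
\end{proof}

\section{Decay in Sobolev Norms}\label{sec.sob}

We first prove energy inequalities at a fixed time. We use them to check that Section \ref{sec.slope} applies to $H^l$ solutions, and then to prove Theorem \ref{eventual}.

\subsection{Energy Estimates}
Define
\begin{equation}\label{Ddef}
D(f)=\iint|y|\,\Phi(\Dy f)\,d\mu,\qquad\Phi(w)=\int_0^wvG'(v)\,dv\gtrsim\min(1,w^2).
\end{equation}
Part (i) of the next proposition is the $L^2$ identity of \cite{CCGS,CCGRS}. It comes out of the same computation as the other two parts.

\begin{prop}\label{energy}
Let $f\in H^\infty$ and let $k\ge1$ be an integer.
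\begin{enumerate}[(i)]
\item $\langle f,\cM(f)\rangle_{L^2}=-D(f)$.
\item There is $\eps_k\in(0,1)$, depending only on $d$ and $k$, such that $\|\nabla f\|_{L^\infty}\le\eps_k$ implies $\langle f,\cM(f)\rangle_{\dot H^k}\le-\frac12\|f\|_{\dot H^{k+1/2}}^2$.
\item If $l>1+d/2$ and $\|f\|_{H^l}\le K$, then $\langle f,\cM(f)\rangle_{\dot H^k}\le C\|f\|_{H^k}^2$, where $C=C(d,k,l,K)$.
\end{enumerate}
\end{prop}

\begin{proof}
The vector field $X$ in \eqref{Xid} commutes with derivatives in $x$, is divergence free with respect to $\mu$ on $\{y\ne0\}$, and satisfies
$$
X|y|=|y|,\qquad X(|y|\Dy g)=y\cdot\nabla g(x).
$$
Let $g=\partial^\alpha f$. We will use the identity $\iint XU\,d\mu=0$ for
$$
U=|y|\Dy g\,\partial^\alpha [R(\Dy f)],\qquad U=|y|\Psi(\Dy f),\qquad U=|y|(\Dy g)^2R'(\Dy f),
$$
where $\Psi(w)=\Phi(w)-\frac{c_d}2w^2$, so that $\Psi'(w)=wR'(w)$. To justify it, note that in $L^2_x\cap L^\infty_x$ we have $\Dy\partial^\beta f=O(\min(1,|y|^{-1}))$ and $E_y\partial^\beta f=O(1)$. By \eqref{Rbounds}, each $U$ and each term in $XU$ is then $O(\min(|y|,|y|^{-2}))$ in $L^1_x$. So the integrals converge absolutely, and the boundary terms vanish as $|y|\to0$ and $|y|\to\infty$.

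We have $\langle g,\partial^\alpha\nabla\cdot Q(f)\rangle_{L^2}=-\iint y\cdot\nabla g\;\partial^\alpha[R(\Dy f)]\,d\mu$. Using \eqref{half} and the first choice of $U$, we obtain
\begin{multline}\label{basic}
\langle g,\partial^\alpha\cM(f)\rangle_{L^2}=-\frac{c_d}2\iint|y|(\Dy g)^2d\mu\\
+\iint|y|\,\Dy g\;\partial^\alpha\big[R'(\Dy f)E_yf\big]\,d\mu .
\end{multline}
For $\alpha=0$ the last integral is $\iint|y|\,X\Psi(\Dy f)\,d\mu=-\iint|y|\Psi(\Dy f)\,d\mu$. This proves (i).

Now let $|\alpha|=k$. The term of \eqref{basic} in which all derivatives fall on $E_yf$ is
\begin{multline*}
\frac12\iint|y|R'(\Dy f)\,X\big[(\Dy g)^2\big]\,d\mu\\
=-\frac12\iint|y|(\Dy g)^2\big[R'(\Dy f)+R''(\Dy f)E_yf\big]\,d\mu .
\end{multline*}
Hence
\begin{equation}\label{top}
\begin{gathered}
\langle g,\partial^\alpha\cM(f)\rangle_{L^2}=-\frac12\iint|y|(\Dy g)^2\,\Theta\,d\mu+I_\alpha,\\
\Theta\eqdef G'(\Dy f)+G''(\Dy f)E_yf .
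\end{gathered}
\end{equation}
Here $I_\alpha$ is a finite linear combination of integrals
$$
I=\iint|y|\,\Dy g\;R^{(m+1)}(\Dy f)\,E_y\partial^{\beta_0}f\prod_{i=1}^m\Dy\partial^{\beta_i}f\,d\mu,
$$
with $1\le m\le k$, $\beta_0+\dots+\beta_m=\alpha$, and $|\beta_i|\ge1$ for $i\ge1$. Set
$$
\sigma_0=|\beta_0|+\frac14,\qquad\sigma_i=|\beta_i|-\frac3{4m}\quad(1\le i\le m),\qquad p_i=\frac{2k-1}{\sigma_i}\quad(0\le i\le m).
$$
The $\sigma_i$ are positive and their sum is $k-\frac12$. Thus
\begin{equation}\label{exponents}
2<p_i<\infty,\qquad\sum_{i=0}^m\frac1{p_i}=\frac12,\qquad1+\frac{p_i\sigma_i}2=k+\frac12 .
\end{equation}
Write $|y|=|y|^{1/2}\,|y|^{-1/4}\,(|y|^{3/(4m)})^m$. H\"older's inequality together with \eqref{half}, \eqref{b1} and \eqref{b2} gives
\begin{equation}\label{Ibound}
|I|\lesssim\|f\|_{\dot H^{k+1/2}}\prod_{i=0}^m\|f\|_{\dot B^{1+\sigma_i}_{p_i,p_i}} .
\end{equation}

To prove (ii), let $L=\|\nabla f\|_{L^\infty}\le1$. Then $|\Dy f|\le L$ and $|E_yf|\le2L$, so $\Theta\ge c_d(1-CL^2)$. By \eqref{b3}, \eqref{exponents} and \eqref{Ibound}, we have $|I|\lesssim L^m\|f\|_{\dot H^{k+1/2}}^2$. Summing \eqref{top} over $|\alpha|=k$ with the weights $k!/\alpha!$ yields
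$$
\langle f,\cM(f)\rangle_{\dot H^k}\le-(1-C(d,k)L)\|f\|_{\dot H^{k+1/2}}^2 ,
$$
and (ii) follows.

For (iii) we let constants depend on $l$ and $K$. By Sobolev embedding, $\nabla f$ is bounded in $C^\gamma$ for some $\gamma\in(0,1)$. So $|E_yf|\le C\min(1,|y|^\gamma)$, and $G'(\Dy f)$ has a positive lower bound. Thus $\Theta$ is bounded, and $\Theta\ge c>0$ for $|y|\le r_0$, for some $r_0>0$. Since $\iint_{|y|>r_0}|y|(\Dy g)^2d\mu\le C\|g\|_{L^2}^2$, the first term on the right of \eqref{top} is at most
\begin{equation}\label{coercive}
-c\|g\|_{\dot H^{1/2}}^2+C\|g\|_{L^2}^2 .
\end{equation}
Moreover $2^j\|\Pi_jf\|_{L^\infty}\le C\min(1,2^{-j\gamma})$. As $p_i>2$, the first inequality in \eqref{b3} gives, for every $\delta>0$,
$$
\|f\|_{\dot B^{1+\sigma_i}_{p_i,p_i}}^{p_i}\le\delta^2\|f\|_{\dot H^{k+1/2}}^2+C_\delta^2\|f\|_{L^2}^2 .
$$
Then \eqref{Ibound} gives $|I|\le C\|f\|_{\dot H^{k+1/2}}(\delta\|f\|_{\dot H^{k+1/2}}+C_\delta\|f\|_{L^2})$. We sum over $\alpha$, choose $\delta$ small, and use Young's inequality to absorb the top norm into \eqref{coercive}. This proves (iii).
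\end{proof}

\subsection{Regularity for Positive Times}
Parabolic smoothing for the Muskat equation is known; see \cite{Mat,MP}. We include a proof of the form we need.

\begin{lemma}\label{smooth}
The solution with data $f_0\in H^l$, $l>1+d/2$, lies in $C^1((0,T^*);H^k)$ for every $k$. In particular it is a bounded smooth solution, and
\begin{equation}\label{L2id}
\|f\|_{L^2}^2(t)+2\int_0^tD(f(\tau))\,d\tau=N^2,\qquad0\le t<T^* .
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $k>l$. Proposition \ref{energy}(iii) extends to $g\in H^{k+1/2}$. Indeed, the mollifications $g_n$ converge to $g$ in $H^{k+1/2}$, and $\cM(g_n)\to\cM(g)$ weakly in $H^{k-1/2}$ by \eqref{Mbound} and \eqref{Qcont}.

Theorem \ref{local} gains half a derivative at almost every time. Restarting finitely many times and using uniqueness, we find arbitrarily small $t_1>0$ with $f(t_1)\in H^k$. Let $[t_1,t_2)$, with $t_2\le T^*$, be the maximal interval of the $H^k$ solution starting from $f(t_1)$. On compact subintervals we have $f\in L^2_tH^{k+1/2}$ and $f_t\in L^2_tH^{k-1/2}$, so
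$$
\frac d{dt}\|f\|_{\dot H^k}^2=2\langle f,\cM(f)\rangle_{\dot H^k}.
$$
If $t_2<T^*$, then $\|f\|_{H^l}$ is bounded on $[t_1,t_2]$. Proposition \ref{energy}(iii) and Gronwall's inequality then bound $\|f\|_{H^k}$ on $[t_1,t_2)$, contradicting maximality. Hence $f\in C((0,T^*);H^k)$ for all $k$.

By \eqref{Mbound}, $f_t$ is locally bounded in every $H^k$. By \eqref{Qcont} it is continuous with values in a Sobolev space of negative order, and so by interpolation in every $H^k$. Finally, \eqref{L2id} follows from Proposition \ref{energy}(i).
\end{proof}

\subsection{Proof of Theorem \ref{eventual}}
By Lemma \ref{smooth} and Proposition \ref{slopeprop}, the bound \eqref{slope} holds for $AM\le t<T^*$. With this value of $A$ and an integer $k\ge1$, put $\tau_k=AM/\eps_k$. For $\tau_k\le t<T^*$, Proposition \ref{energy}(ii), interpolation and \eqref{L2id} give
\begin{equation}\label{nash}
\frac d{dt}\|f\|_{\dot H^k}^2\le-\|f\|_{\dot H^{k+1/2}}^2\le-N^{-1/k}\|f\|_{\dot H^k}^{2+1/k}.
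\end{equation}

Suppose that $\tau_{d+2}<T^*<\infty$. By \eqref{nash} and \eqref{L2id}, $f$ is bounded in $H^{d+2}$ on $[\tau_{d+2},T^*)$. So it extends beyond $T^*$ as an $H^{d+2}$ solution. By Lemma \ref{smooth} this extension is bounded in $H^l$ near $T^*$, which is a contradiction. Thus $T^*>\tau_{d+2}$ implies $T^*=\infty$.

Integrating \eqref{nash} gives
$$
\|f\|_{\dot H^k}(t)\le(2k)^kN(t-\tau_k)^{-k},\qquad t>\tau_k .
$$
This proves \eqref{sobdecay} for $\sigma=k$ and $t\ge2\tau_k$. The case $0\le\sigma\le k$ follows by interpolation with \eqref{L2id}. It remains only to replace $A$ by $A/\eps_{d+2}$. \qed

\section{Decay for $\|\cdot\|_s$}\label{sec.decay}

Let $f$ be a global solution. By \eqref{Qcont}, $Q(f)\in C([0,\infty);L^1)$. Duhamel's formula for \eqref{divform} reads
\begin{equation}\label{duhamel}
f(t)=P_t*f_0+\nabla\cdot W(t),\qquad W(t)\eqdef\int_0^tP_{t-\tau}*Q(f(\tau))\,d\tau .
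\end{equation}
We need one estimate of $Q$ which is valid at all times, and one for its derivatives at late times.

\subsection{Uniform Bounds for the Flux}

\begin{lemma}\label{flux}
For $f\in H^\infty$ there are a vector field $Q_1$ and a matrix field $Q_2$ such that
$$
Q(f)=Q_1+\nabla\cdot Q_2,\qquad\|Q_1\|_{L^1}\lesssim D(f),\qquad\|Q_2\|_{L^1}\lesssim(\osc f)\,D(f).
$$
In particular $\int Q(f)\,dx=\int Q_1\,dx$.
\end{lemma}

\begin{proof}
Write $R_y(x)=R(\Dy f(x))$ and define
$$
Q_1(x)=\int y\,R_y(x-y)\,\frac{dy}{|y|^d},\qquad
Q_2(x)=\int y\otimes y\int_0^1R_y(x-\theta y)\,d\theta\,\frac{dy}{|y|^d}.
$$
These integrals converge absolutely and may be differentiated in $x$, since $R_y$ and $\nabla R_y$ are $O(\min(1,|y|^{-3}))$. The identity $R_y(x)-R_y(x-y)=\int_0^1y\cdot\nabla R_y(x-\theta y)\,d\theta$ gives $Q(f)=Q_1+\nabla\cdot Q_2$.

By \eqref{Rbounds} and \eqref{Ddef},
$$
|y||R_y|\lesssim|y||\Dy f|\,\Phi(\Dy f)\le(\osc f)\,\Phi(\Dy f).
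$$
This proves the bound on $Q_2$.

For $Q_1$, the substitution $y\mapsto2y$ in the definition of $Q(f)$ shows that
$$
\int y\,\big(R_y(x)-2R_{2y}(x)\big)\frac{dy}{|y|^d}=0 .
$$
Therefore
$$
Q_1(x)=\int y\,\big[R_y(x)+R_y(x-y)-2R_{2y}(x)\big]\frac{dy}{|y|^d}.
$$
Let $w=\Dy f(x)$ and $w'=\Dy f(x-y)$. Then $\triangle_{2y}f(x)=(w+w')/2$, so the linear part of $R$ cancels in the bracket. Since $G$ and $G''$ are bounded, the absolute value of the bracket is
$$
\Big|G(w)+G(w')-2G\Big(\frac{w+w'}2\Big)\Big|\lesssim\min(1,|w-w'|^2)\lesssim\Phi(w)+\Phi(w').
$$
Integrating in $x$ and then in $y$ gives $\|Q_1\|_{L^1}\lesssim D(f)$. The last assertion holds because $Q_2$ and $\nabla\cdot Q_2=Q(f)-Q_1$ are both integrable.
\end{proof}

We apply this lemma to $f(\tau)$ for $\tau>0$. By Lemma \ref{maxprinciple} and \eqref{L2id},
\begin{equation}\label{Qint}
\int_0^\infty\|Q_1(\tau)\|_{L^1}\,d\tau\lesssim N^2,\qquad\int_0^\infty\|Q_2(\tau)\|_{L^1}\,d\tau\lesssim MN^2 .
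\end{equation}
Together with \eqref{duhamel}, this gives for all $t\ge0$
\begin{equation}\label{lowfreq}
\big|\hat f(\xi,t)-e^{-t|\xi|}\hat f_0(\xi)\big|\lesssim N^2|\xi|(1+M|\xi|).
\end{equation}

\begin{lemma}\label{late}
Let $f$ be a global solution and let $k\ge0$ be an integer. Then
$$
\|\nabla^kQ(f(t))\|_{L^1}\lesssim MN^2t^{-k-2}\qquad\text{for }t\ge A_kM .
$$
\end{lemma}

\begin{proof}
Choose $A_k$ so that \eqref{slope} holds, and \eqref{sobdecay} holds for the finitely many $\sigma$ used below. Then $L\eqdef\|\nabla f\|_{L^\infty}(t)\le AM/t\le1$, and it suffices to prove the bound $LN^2t^{-k-1}$.

For $k=0$ this follows from \eqref{QL1} and \eqref{sobdecay}. For $|\alpha|=k\ge1$, the chain rule bounds $\|\partial^\alpha Q(f)\|_{L^1}$ by a finite sum of terms
$$
S=\iint|y|\,|R^{(m)}(\Dy f)|\prod_{i=1}^m|\Dy\partial^{\beta_i}f|\,d\mu,\qquad\beta_1+\dots+\beta_m=\alpha,\quad|\beta_i|\ge1 .
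$$
If $m=1$, we use $|R'(\Dy f)|\lesssim L|\Dy f|$ and \eqref{half} to get
$$
S\lesssim L\|f\|_{\dot H^{1/2}}\|f\|_{\dot H^{k+1/2}}\lesssim LN^2t^{-k-1}.
$$
If $m\ge2$, let $\sigma_i=|\beta_i|-1/m$, so that $\sum\sigma_i=k-1$. By \eqref{b1}, \eqref{b3} and \eqref{sobdecay},
$$
\big\||y|^{1/m}\Dy\partial^{\beta_i}f\big\|_{L^m(\mu)}\lesssim L^{1-\frac2m}\|f\|_{\dot H^{1+m\sigma_i/2}}^{\frac2m}\lesssim L^{1-\frac2m}N^{\frac2m}t^{-\frac2m-\sigma_i}.
$$
H\"older's inequality then gives $S\lesssim\|R^{(m)}(\Dy f)\|_{L^\infty}L^{m-2}N^2t^{-k-1}$. This is enough when $m\ge3$. When $m=2$ we use in addition $|R''(\Dy f)|\lesssim L$.
\end{proof}

\subsection{General Decay Estimates}

\begin{proof}[Proof of Theorem \ref{profile}]
Split the field in \eqref{duhamel} as $W=W_1+W_2+W_3$, where
\begin{gather*}
W_1=\int_0^{t/2}P_{t-\tau}*Q_1(\tau)\,d\tau,\qquad W_2=\int_0^{t/2}P_{t-\tau}*\nabla\cdot Q_2(\tau)\,d\tau,\\
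W_3=\int_{t/2}^tP_{t-\tau}*Q(f(\tau))\,d\tau .
\end{gather*}
In $W_1$ and $W_2$ we put all derivatives on the kernel, and use $\|\nabla^kP_t\|_{L^1}\lesssim t^{-k}$ and \eqref{Qint}. In $W_3$ we put them on $Q$ and use Lemma \ref{late}. For $t\ge2A_kM$ this gives
\begin{equation}\label{W123}
\|\nabla^kW_1\|_{L^1}\lesssim N^2t^{-k},\qquad\|\nabla^kW_2\|_{L^1}+\|\nabla^kW_3\|_{L^1}\lesssim MN^2t^{-k-1},
\end{equation}
which proves \eqref{Wbound}.

By Lemma \ref{flux} and \eqref{Qint}, $b=\int_0^\infty\!\int Q_1\,dx\,d\tau$ is well defined and $|b|\lesssim N^2$. Rescaling the Poisson kernel, we find
\begin{multline*}
t^k\|\nabla^k(W_1-bP_t)\|_{L^1}\\
\le\int_0^\infty\!\!\int_{\R^d}|Q_1(x',\tau)|\,
\Big\|\nabla^k\Big(\mathbf 1_{\tau<t/2}\,P_{1-\tau/t}\big(\cdot-\tfrac{x'}t\big)-P_1\Big)\Big\|_{L^1}dx'\,d\tau .
\end{multline*}
The last norm is uniformly bounded, and tends to zero as $t\to\infty$ for each fixed $(x',\tau)$. Dominated convergence and \eqref{W123} now give \eqref{Wlimit}.
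\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, except for optimality]
The alternative for $T^*$ is part of Theorem \ref{eventual}. Let $T^*=\infty$ and $s>-d-1$, and take the least integer $k>s+d+1$. By \eqref{Wbound}, used with $0$ and with $k$ derivatives,
$$
|\widehat W(\xi,t)|\lesssim N^2(1+t|\xi|)^{-k}\qquad\text{for }t\ge A_sM .
$$
Multiplying by $|\xi|^{s+1}$ and integrating, we obtain
\begin{equation}\label{sdiff}
\|f(t)-P_t*f_0\|_s\lesssim N^2t^{-s-d-1}\qquad\text{for }t\ge A_sM .
\end{equation}
In the same way \eqref{Wlimit} gives
\begin{equation}\label{slimit}
\lim_{t\to\infty}t^{s+d+1}\|f(t)-P_t*f_0-b\cdot\nabla P_t\|_s=0 .
\end{equation}
For any $\nu<s$, the linear solution satisfies
$$
\|P_t*f_0\|_s\lesssim\|f_0\|_{\nu,\infty}\sum_{j\in\mathbb Z}2^{j(s-\nu)}e^{-t2^{j-1}}\lesssim\|f_0\|_{\nu,\infty}\,t^{-s+\nu}.
$$
With \eqref{sdiff} this proves (i).

For (ii), note that \eqref{lowfreq} and the Cauchy--Schwarz inequality give, for $\sigma>s+d/2$,
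\begin{equation}\label{finite}
\|f\|_s(t)\lesssim\int_{|\xi|\le1}|\xi|^s|\hat f_0|\,d\xi+N^2(1+M)+\|f\|_{H^\sigma}(t).
\end{equation}
The first term is finite if $\|f_0\|_{\nu,\infty}$ or $\|f_0\|_s$ is finite. By Lemma \ref{smooth} and \eqref{sobdecay}, the last term is bounded on $[t_0,\infty)$ for every $\sigma$ and $t_0>0$. It is bounded on $[0,\infty)$ for $\sigma=l$. This proves the uniform bound in (ii). Since $\nu\ge-d-1$, \eqref{main2} follows from \eqref{main1} for large $t$ and from \eqref{finite} for the remaining $t$.

For (iii), \eqref{main2} and \eqref{sdiff} imply that $t^{s-\nu}\|P_t*f_0\|_s$ is bounded for large $t$. With $t=2^{-j}$ we have
$$
\int_{\cC_j}|\xi|^\nu|\hat f_0|\,d\xi\lesssim t^{s-\nu}\|P_t*f_0\|_s ,
$$
so the left side is bounded for $j\le j_0$, for some $j_0$. It is also at most $C2^{j(\nu+d/2)}N$, which is bounded for $j>j_0$ because $\nu\le-d/2$.
\end{proof}

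\begin{proof}[Proof of Corollary \ref{Lpcor}]
For $p=1$, \eqref{Lp} is contained in \eqref{Wbound}. For $p=\infty$ it follows from $\|v\|_{L^\infty}\le\|\partial_1\cdots\partial_dv\|_{L^1}$, and for other $p$ by interpolation. In view of \eqref{Lp} and \eqref{sdiff}, it suffices to prove the two limits with $P_t*f_0$ in place of $f(t)$. They follow by dominated convergence from
$$
t^{k+d(1-\frac1p)}\|\nabla^k(P_t*f_0-m_0P_t)\|_{L^p}\le\int|f_0(x')|\,\big\|\nabla^k\big(P_1(\cdot-\tfrac{x'}t)-P_1\big)\big\|_{L^p}dx'
$$
and from $t^{s+d}\|P_t*f_0\|_s=\int|\xi|^se^{-|\xi|}|\hat f_0(\xi/t)|\,d\xi$.
\end{proof}

\subsection{The Endpoint $\nu=-d-1$}
It remains to show that the nonlinearity does create low frequencies.

\begin{prop}\label{bnonzero}
There is a real function $\phi$ with $\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$ such that, for all small $\eps>0$, the solution $f^\eps$ with data $\eps\phi$ is global and its vector $b=b^\eps$ is nonzero.
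\end{prop}

\begin{proof}
We first expand $b^\eps$ for an arbitrary real Schwartz function $\phi\neq0$. In this proof constants may depend on $\phi$, but not on $\eps$.

As long as $\|\nabla f^\eps\|_{L^\infty}\le\eps_{d+2}$, Proposition \ref{energy} shows that the $L^2$ and $\dot H^{d+2}$ norms of $f^\eps$ do not increase. These norms control the slope. By a continuity argument, $f^\eps$ is global for small $\eps$, and $g^\eps=f^\eps/\eps$ is bounded in $H^{d+2}$ uniformly in $t$ and $\eps$. We use this bound for $t\le1$, and \eqref{slope} and \eqref{sobdecay} for $t\ge1$. Then \eqref{QL1} gives
\begin{equation}\label{dominate}
\|Q(f^\eps(t))\|_{L^1}\lesssim\eps^3(1+t)^{-2}.
\end{equation}
By \eqref{duhamel}, $|\widehat{g^\eps}(\xi,t)-e^{-t|\xi|}\hat\phi(\xi)|\lesssim\eps^2|\xi|$. With the $H^{d+2}$ bound, this shows that $g^\eps(t)\to P_t*\phi$ in $H^{d+1}$ for each $t$.

The cubic form
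$$
\cT(g)=\iint y\,(\Dy g)^3\,d\mu
$$
is continuous on $H^{d+1}$, by \eqref{half} and $|\Dy g|\le\|\nabla g\|_{L^\infty}$. Also $R(w)=-\frac{(d+1)c_d}6w^3+O(|w|^5)$. So \eqref{dominate} and dominated convergence in $t$ give
\begin{equation}\label{b3limit}
\lim_{\eps\to0}\eps^{-3}b^\eps=-\frac{(d+1)c_d}6\int_0^\infty\cT(P_t*\phi)\,dt .
\end{equation}

We compute the right side in Fourier variables. If $\xi_1+\xi_2+\xi_3=0$, then
$$
\prod_{n=1}^3\big(1-e^{-iy\cdot\xi_n}\big)=2i\sum_{n=1}^3\sin(y\cdot\xi_n)=-2i\sum_{n=1}^3\big(y\cdot\xi_n-\sin(y\cdot\xi_n)\big).
$$
By rotation and scaling,
$$
\int_{\R^d}\frac y{|y|^{d+3}}\big(y\cdot\xi-\sin(y\cdot\xi)\big)\,dy=\gamma_d\,|\xi|\,\xi .
$$
This integral converges absolutely, and $\gamma_d>0$ because $\theta(\theta-\sin\theta)>0$ for $\theta\ne0$. Hence, with $\xi_3=-\xi_1-\xi_2$,
\begin{equation}\label{Tformula}
\int_0^\infty\cT(P_t*\phi)\,dt=\frac{-2i\gamma_d}{(2\pi)^{2d}}\iint\frac{\sum_n|\xi_n|\xi_n}{\sum_n|\xi_n|}\,\hat\phi(\xi_1)\hat\phi(\xi_2)\hat\phi(\xi_3)\,d\xi_1\,d\xi_2 .
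\end{equation}

Fix a unit vector $e$ and a radial $\chi\in C_c^\infty(\{|\xi|<\delta\})$ with $\chi\ge0$ and $\chi(0)>0$. Define
$$
\hat\phi(\xi)=i\sum_{q\in\{\pm1,\pm2\}}\sgn(q)\,\chi(\xi-qe).
$$
Then $\hat\phi(-\xi)=\overline{\hat\phi(\xi)}$, so $\phi$ is real. For small $\delta$, the integrand in \eqref{Tformula} is supported near the permutations of $\pm(e,e,-2e)$. Near such a point, $\hat\phi(\xi_1)\hat\phi(\xi_2)\hat\phi(\xi_3)$ is $\pm i$ times a nonnegative function which is positive at that point, and
$$
e\cdot\sum_n|\xi_n|\xi_n=\mp2+O(\delta).
$$
So for small $\delta$ every contribution to the $e$ component of \eqref{Tformula} is negative. By \eqref{b3limit}, $e\cdot b^\eps>0$ for all small $\eps$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mainthm}]
Let $f=f^\eps$ be as in Proposition \ref{bnonzero}, and let $\nu<-d-1$ and $s>\nu$. The norm $\|f_0\|_{\nu,\infty}$ is finite, and $\|P_t*f_0\|_s$ decays exponentially.

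If $s>-d-1$, then \eqref{slimit} gives
$$
\lim_{t\to\infty}t^{s+d+1}\|f\|_s(t)=\int_{\R^d}|\xi|^s|b\cdot\xi|e^{-|\xi|}\,d\xi>0 ,
$$
so \eqref{main2} fails.

Suppose that $s\le-d-1$. Near $\xi=0$ we have $\hat f(\xi,t)=i\xi\cdot\widehat W(\xi,t)$. The function $\widehat W(\cdot,t)$ is continuous, and $\widehat W(0,t)\to b\ne0$ by \eqref{Wlimit}. So for each large $t$, $|\hat f(\xi,t)|/|\xi|$ has a positive lower bound on the intersection of an open cone with a neighborhood of the origin. Thus $\|f\|_s(t)=\infty$, and \eqref{main2} fails again.
\end{proof}

\end{document}
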